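\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ax}[1]{\textup{(A$_{\mathrm{#1}}$)}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{On $g$-expectations and multidimensional filtration-consistent nonlinear expectations without monotonicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

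\noindent\textbf{Abstract:} We characterize the $\R^n$-valued, translation invariant, filtration-consistent nonlinear expectations on a Brownian filtration that come from well-posed backward stochastic differential equations (BSDEs). We assume no monotonicity, convexity, domination or independence of increments. Apart from the algebraic axioms, dominated convergence at fixed times and a maximal condition at the origin are necessary and sufficient, provided that the BSDE is understood in the sense of Filippov. The generator automatically has at most quadratic growth. Filippov's notion cannot be avoided: we construct a real-valued, monotone, uniformly continuous example which solves no BSDE in the classical sense. We also determine exactly when the classical notion suffices. It does so for locally Lipschitz expectations and for expectations with independent increments.

\section{Introduction}
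Peng \cite{Peng97} observed that the solution of a BSDE whose generator $g$ vanishes at $z=0$ behaves like a nonlinear conditional expectation of its terminal value, and called it a $g$-expectation. Coquet et al.\ \cite{CH} axiomatized such operators as filtration-consistent nonlinear expectations ($\cF$-expectations), and asked whether all sufficiently regular ones are $g$-expectations. They gave a positive answer for real-valued, translation invariant $\cF$-expectations satisfying
\begin{equation}\label{dom}
\cE_t[\xi]-\cE_t[\eta]\le \cE^{\mu}_t[\xi-\eta],\qquad \xi,\eta\in L^2(\cF_T),\ t\in[0,T],
\end{equation}
where $\cE^\mu$ has generator $\mu|z|$. Royer \cite{Ro} and Cohen \cite{Co} treated larger filtrations, and Zheng and Li \cite{ZL} treated uniformly continuous generators. Quadratic generators were reached by Hu et al.\ \cite{HM} and Zheng \cite[Theorem 4.6]{Z24} under other domination conditions and independent increments. In the convex case, Delbaen et al.\ \cite{DPR} represented the penalty term. More recently, Zheng \cite{Z25} and Ferrari et al.\ \cite{FL} obtained random convex generators of quadratic growth from bounds of entropic type.

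All these results concern real-valued, monotone operators. For $\R^n$-valued $g$-expectations (see Xu \cite{Xu}), monotonicity is exceptional, because the comparison theorem usually fails (Hu and Peng \cite{HP}). For instance, $(E[\xi^1|\cF_t],\,E[\xi^2|\cF_t]+\mathrm{Var}[\xi^1|\cF_t])$ is the $g$-expectation with generator $(0,|z^1|^2)$, and it is not monotone.

The closest work to ours is Zheng \cite[Theorem 4.3(i)]{Z24}, which does not use monotonicity. It represents a local, translation invariant, $L^p$-continuous expectation with values in $\R^n$ as a $g$-expectation under three further hypotheses:
\begin{equation}\label{zheng}
\begin{gathered}
\cE_t[z(B_s-B_t)]\text{ is deterministic for }t\le s,\qquad t\mapsto\cE_0[zB_t]\text{ is absolutely continuous},\\
g(t,z):=\partial_t\cE_0[zB_t]\text{ is Lipschitz in }z.
\end{gathered}
\end{equation}
Thus the generator is deterministic, and its regularity is assumed.

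We remove all three hypotheses. In their place we only require
\begin{equation}\label{max}
\esssup_t|\cE_t[\xi]|\in L^p,\qquad \esssup_t|\cE_t[\xi_m]|\to0\ \text{ in probability if $\xi_m\to0$ dominatedly},
\end{equation}
which holds for every well-posed BSDE. Our main result (Theorem \ref{main}) is a necessary and sufficient condition for representability on $L^p$, for every $1<p\le\infty$ and every $n$. The generator may be random. We prove that it has at most quadratic growth, and that it can be chosen continuous on a residual set of $z$. At its discontinuities, the drift takes values in the convex hull of the nearby values of $g$, as in Filippov's theory of ordinary differential equations \cite{Fi}.

One would hope for a classical BSDE in this statement. That is false, even for a real-valued, monotone expectation which is uniformly continuous on $L^p$ (Example \ref{counter}). Theorem \ref{classical} gives the exact condition for a classical representation, and verifies it under a local Lipschitz condition or independent increments. In particular, every local, translation invariant expectation whose operators are uniformly Lipschitz on some $L^q$ solves a classical system of BSDEs (Corollary \ref{lip}). Condition \eqref{max} cannot be omitted (Example \ref{nomax}).

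Without an order there are no supermartingales, so the Doob--Meyer method of \cite{CH} is unavailable. We start instead from the fact that $\cE$-martingales can be pasted together, as in Step 2 of the proof of \cite[Theorem 4.3]{Z24}. By \eqref{max}, an $\cE$-martingale cannot reach a distant target with conditional probability close to one. Iterating this in the manner of John and Nirenberg gives path regularity and a bound on discrete Doob decompositions. The Bichteler--Dellacherie theorem then gives the semimartingale property; discrete Doob decompositions play a related role in \cite{BSV}. The generator is identified by the chattering argument of relaxed control and a backward correction scheme.

Section 2 introduces BSDEs in Filippov's sense, and Section 3 their $g$-expectations. Section 4 contains the representation theorems. The Appendix proves that $\cE$-martingales are continuous semimartingales.

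\section{Some results on BSDEs}
Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\cF_t)$ and predictable $\sigma$-field $\mathcal P$. We fix $n\ge1$ and $p\in(1,\infty]$. For processes, ``a.e.'' refers to $dt\times dP$. We write $X^*=\sup_t|X_t|$, and ``ucp'' for uniform convergence in probability. For a continuous semimartingale $X$, let $[X]$ be the sum of the quadratic variations of its components, and let $V(X)$ be the variation process of its finite variation part. We use the spaces

\smallskip
$L^p_n(\cF_t):=\{\xi:\ \R^n\text{-valued, $\cF_t$-measurable, }|\xi|\in L^p\}$;

$\cS^p_n:=\{X:\ \R^n\text{-valued, continuous, adapted, }X^*\in L^p\}$.
\smallskip

\noindent We say that $\xi_m\to\xi$ \emph{dominatedly} if $\xi_m\to\xi$ in probability and $\sup_m|\xi_m|\in L^p$.

\begin{definition}
(i) A \emph{set-valued generator} $G$ assigns to each $(t,\omega,z)\in[0,T]\times\Omega\times\R^{n\times d}$ a nonempty compact convex set $G(t,z)\subset\R^n$. We require that, for each $e\in\R^n$, the support function $h_G(t,z,e):=\max_{f\in G(t,z)}e\cdot f$ be $\mathcal P\otimes\mathcal B(\R^{n\times d})$-measurable and upper semicontinuous in $z$. A \emph{$G$-solution} is an adapted process
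\[
Y_t=Y_0-\int_0^tf_s\,ds+\int_0^tZ_s\,dB_s,\qquad f_t\in G(t,Z_t)\ \text{ a.e.},
\]
where $Z,f$ are predictable and $\int_0^T(|f_s|+|Z_s|^2)ds<\infty$ a.s.

(ii) A \emph{generator} is a $\mathcal P\otimes\mathcal B(\R^{n\times d})$-measurable $\R^n$-valued function $g(t,z)$ which is locally bounded in $z$. Its \emph{Filippov envelope} is the set-valued generator $\bar g$ with
\[
h_{\bar g}(t,z,e)=\lim_{r\downarrow0}\ \esssup_{|z'-z|<r}e\cdot g(t,z').
\]
A solution of the BSDE$(g,u,\xi)$ is a $\bar g$-solution on $[0,u]$ with $Y_u=\xi$.
\end{definition}

If $g$ is continuous in $z$, then $\bar g=\{g\}$ and this is the usual notion of solution. Every set-valued generator $G$ has a measurable selection $g$; see \cite[Chapter III]{CV} for the selection theorems used in this paper. By upper semicontinuity, $\bar g\subset G$, and $g(t,\cdot)$ is continuous wherever $G(t,\cdot)$ is single-valued.

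\begin{definition}
A generator $g$ is \emph{well-posed} if $0\in\bar g(t,0)$ a.e.\ and the following hold.

(i) For all $u\in(0,T]$ and $\xi\in L^p_n(\cF_u)$, the BSDE$(g,u,\xi)$ has exactly one solution in $\cS^p_n$.

(ii) For $u=T$, dominated convergence of terminal values implies ucp convergence of solutions.
\end{definition}

A well-posed generator can have a jump.

\begin{proposition}\label{jump}
Let $n=d=1$ and $g(t,z)=1_{\{B_t\le0\}}1_{\{z>1\}}$. Then $g$ is well-posed for every $p\in(1,\infty]$, and the solution is nondecreasing in $\xi$. For $p<\infty$, the solution map is uniformly continuous from $L^p_1(\cF_T)$ to $\cS^p_1$.
\end{proposition}
\begin{proof}
We have $\bar g(t,1)=[0,1_{\{B_t\le0\}}]$, and $\bar g=\{g\}$ for $z\ne1$. A solution in $\cS_1^2$ satisfies $|Y_t-E[\xi|\cF_t]|\le T$, so the case $p=\infty$ follows from the case $p=2$. Let $p<\infty$. For $0<\eps<1$, set
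\[
g_\eps(t,z):=1_{\{B_t\le0\}}\min\{1,(1+(z-1)/\eps)^+\},\qquad \Psi_t:=(B_t-1)^2+T-t.
\]
Since $g_\eps$ is Lipschitz, the BSDE$(g_\eps,u,\xi)$ has a unique solution $Y^\eps\in\cS_1^p$. This solution is a Lipschitz function of $\xi$, and the comparison theorem holds (see \cite{BD,EPQ}). The process $\Psi$ is a nonnegative martingale with integrand $2(B_t-1)$, and
\[
g_\eps(t,z+2\eps(B_t-1))\le g(t,z).
\]
Suppose that $Y\in\cS^p_1$, $Y_u=\xi$ and $dY=-f\,dt+Z\,dB$, with $g(t,Z)\le f\le g_\eps(t,Z)$. Then $Y$ is a subsolution and $Y+\eps\Psi$ is a supersolution of the BSDE$(g_\eps,u,\xi)$. Hence
\begin{equation}\label{sand}
Y^\eps-\eps\Psi\le Y\le Y^\eps .
\end{equation}
This applies to every solution of the BSDE$(g,u,\xi)$ in $\cS_1^p$, and gives uniqueness, monotonicity and uniform continuity.

For existence, apply \eqref{sand} to $Y=Y^{\eps'}$ with $\eps'<\eps$. Thus $Y^\eps$ converges in $\cS_1^p$. It\^o's formula gives $E\int_0^u|Z^\eps-Z^{\eps'}|^2dt\le2\eps T\Psi_0$. Along a sequence, $Z^\eps\to Z$ a.e., and $g_\eps(t,Z^\eps)$ converges weakly in $L^2(dt\times dP)$ to some $f$. Then $0\le f\le1_{\{B_t\le0\}}$, and $f=g(t,Z)$ where $Z\neq1$. So the limit is a solution.
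\end{proof}

\section{$g$-expectations}
\begin{definition}
For a well-posed $g$ and $\xi\in L^p_n(\cF_T)$, the \emph{$g$-expectation} is $\cE^g_t[\xi]:=Y_t$, where $Y\in\cS^p_n$ solves the BSDE$(g,T,\xi)$. We call it \emph{classical} if $g$ can be chosen continuous in $z$.
\end{definition}

We keep the labels of \cite{Z24}, where (F3) denotes monotonicity.

\begin{proposition}\label{props}
The operators $\cE=\cE^g$ have the following properties, for all $\xi\in L^p_n(\cF_T)$.
\begin{itemize}
\item \textup{(F1)} $\cE_s[\cE_t[\xi]]=\cE_s[\xi]$ for $s\le t$.
\item \textup{(F2)} $\cE_t[\xi]=\xi$ if $\xi$ is $\cF_t$-measurable.
\item \textup{(F4)} $\cE_t[1_A\xi]=1_A\cE_t[\xi]$ for $A\in\cF_t$.
\item \ax{tra} $\cE_t[\xi+\zeta]=\cE_t[\xi]+\zeta$ for $\zeta\in L^p_n(\cF_t)$.
\item \ax{leb} If $\xi_m\to\xi$ dominatedly, then $\cE_t[\xi_m]\to\cE_t[\xi]$ in probability for each $t$.
\item \ax{max} $\cE^*[\xi]:=\esssup_t|\cE_t[\xi]|$ belongs to $L^p$. If $\xi_m\to0$ dominatedly, then $\cE^*[\xi_m]\to0$ in probability.
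\end{itemize}
\end{proposition}
\begin{proof}
Since $0\in\bar g(t,0)$, a solution on $[0,t]$ extends to $[0,T]$ as a constant. With uniqueness, this gives (F1) and (F2). If $Y=\cE^g_\cdot[\xi]$, then $1_AY+\zeta$ is a solution on $[t,T]$. Extend it to $[0,t]$ by solving the BSDE$(g,t,1_AY_t+\zeta)$. Uniqueness gives (F4) and \ax{tra}. The last two properties follow from the definition of well-posedness.
\end{proof}

\begin{proposition}\label{uniq}
If $g_1,g_2$ are well-posed and $\cE^{g_1}=\cE^{g_2}$ on bounded variables, then a.e.\ $\bar g_1(t,\cdot)=\bar g_2(t,\cdot)$.
\end{proposition}
\begin{proof}
Suppose that $\bar g_1\subset\bar g_2$ fails on a set of positive measure. Measurable selection gives bounded predictable $Z,f$ with $f\in\bar g_1(t,Z)$ a.e.\ and $f\notin\bar g_2(t,Z)$ on a set of positive measure. Stop $\int Z\,dB-\int f\,dt$ when its norm reaches a high level. We get a bounded $\bar g_1$-solution which is not a $\bar g_2$-solution, a contradiction.
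\end{proof}

\begin{example}\label{counter}
The $g$-expectation of Proposition \ref{jump} is monotone and satisfies all the properties in Proposition \ref{props}. However, there is no measurable function $\tilde g(t,\omega,y,z)$ such that, for every bounded $\xi$, the process $Y=\cE^g_\cdot[\xi]$ satisfies $dY=-\tilde g(t,Y,Z)dt+Z\,dB$.

Indeed, for $c\in\R$ and $\lambda\in\{0,1\}$, the process $Y_t=c+B_t-\lambda\int_0^t1_{\{B_s\le0\}}ds$ is a $\bar g$-solution. It becomes bounded when stopped at $|B|=k$. So we would have $\tilde g(t,Y_t,1)=\lambda1_{\{B_t\le0\}}$ a.e., for each $c$. By Fubini's theorem, $\tilde g(t,y,1)=\lambda1_{\{B_t\le0\}}$ for almost all $(t,\omega,y)$ and both values of $\lambda$. This is impossible.
\end{example}

\section{$\cF$-consistent nonlinear expectations}
\begin{definition}
A family of operators $\cE_t:L^p_n(\cF_T)\to L^p_n(\cF_t)$, $t\in[0,T]$, satisfying (F1) and (F2) is an \emph{elementary $\cF$-expectation} on $L^p_n$. The processes $\cE_\cdot[\xi]$ are called \emph{$\cE$-martingales}.
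\end{definition}

\begin{theorem}\label{main}
Let $n\ge1$ and $1<p\le\infty$. An elementary $\cF$-expectation $\cE$ on $L^p_n$ equals $\cE^g$ for some well-posed generator $g$ if and only if it satisfies \textup{(F4)}, \ax{tra}, \ax{leb} and \ax{max}. In that case $G:=\bar g$ is a.e.\ unique, and $g$ can be taken to be any measurable selection of $G$. Moreover:

\textup{(i)} There are nonnegative predictable processes $\alpha,\beta$ with $\int_0^T\alpha_tdt+\beta^*<\infty$ a.s.\ such that, a.e.,
\begin{equation}\label{growth}
|f|\le\alpha_t+\beta_t|z|^2\qquad\text{for all $z\in\R^{n\times d}$ and }f\in G(t,z).
\end{equation}

\textup{(ii)} For almost every $(t,\omega)$, $G(t,\cdot)$ is single-valued on a residual subset of $\R^{n\times d}$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{props}, and uniqueness is Proposition \ref{uniq}. Assume the four properties. By Lemma \ref{cont}, $\cE$-martingales have continuous versions. Let $\cM$ be the class of continuous adapted processes $X$ such that the stopped process $X^\tau$ is an $\cE$-martingale whenever it is bounded. The Appendix establishes the following facts.
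\begin{itemize}
\item[(M1)] $\cM\cap\cS^p_n$ is the class of $\cE$-martingales. If $\xi_m\to\xi$ dominatedly, then $\cE_\cdot[\xi_m]\to\cE_\cdot[\xi]$ in ucp. The class $\cM$ is closed in ucp. (Lemma \ref{ucp}.)
\item[(M2)] The elements of $\cM$ are semimartingales. If $X^1,\dots,X^l\in\cM$, $y\in\R^n$, and $D_1,\dots,D_l$ are disjoint predictable sets, then $y+\sum_j\int1_{D_j}dX^j\in\cM$. (Lemma \ref{semi}.)
\item[(M3)] For each $\gamma>0$ there is $C_\gamma$ such that $P\big(V_T(X)>C_\gamma(1+[X]_T)\big)\le\gamma$ for all $X\in\cM$. (Lemma \ref{semi}.)
\item[(M4)] If $X^m\to X$ in ucp within $\cM$, then $[X^m-X]_T\to0$ in probability. For each $z$ there are $X^m\in\cM$ with $[X^m-zB]_T\to0$ in probability. (Lemma \ref{qv}.)
\end{itemize}
By martingale representation and the Lebesgue decomposition, each $X\in\cM$ has the form
\begin{equation}\label{dec}
X=X_0+\int Z\,dB-\int f\,dt+S,
\end{equation}
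where $S$ is continuous, of finite variation, and singular with respect to $dt$. The measure $dS$ is carried by a predictable $dt$-null set, namely the set where the predictable density $dt/(dt+dV(X))$ vanishes. By (M2), both $S$ and $X-S$ belong to $\cM$. Let $\cM_a$ be the class of $X\in\cM$ with $S=0$, and $\cM_s$ the class of $X\in\cM$ with $X=S$.

\medskip\noindent\textbf{Step 1. Uniform bounds on the drifts.}
For $S,S'\in\cM_s$, (M2) gives $S''\in\cM_s$ with $dV(S'')=dV(S)\vee dV(S')$. So we can choose $S^j\in\cM_s$ such that the measures $dV(S^j)$ increase and $E[\arctan V_T(S^j)]$ tends to its supremum over $\cM_s$. By (M3), $V_T(S^j)$ is bounded in probability. Hence $V(S^j)$ converges uniformly to a finite continuous increasing process $\Lambda$. By maximality,
\begin{equation}\label{Lam}
dV(S)\le d\Lambda\qquad\text{for all }S\in\cM_s .
\end{equation}

The space of predictable processes is separable for convergence in $dt\times dP$-measure. Choose $X^j\in\cM_a$, $j\ge1$, whose pairs $(Z^j,f^j)$ are dense among all pairs arising from $\cM_a$. For integers $k\ge1$, put
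\[
\alpha^k_t:=\sup_j\big(|f^j_t|-k|Z^j_t|^2\big)^+ .
\]
Fix $l$. Paste $X^1,\dots,X^l$, using at each $(t,\omega)$ the first index which maximizes $|f^j|-k|Z^j|^2$ if this maximum is positive, and the zero process otherwise. The result $X\in\cM$ satisfies
\[
V_T(X)=k[X]_T+\int_0^T\max_{j\le l}\big(|f^j_t|-k|Z^j_t|^2\big)^+dt .
\]
If $k\ge C_\gamma$, then (M3) shows that the last integral exceeds $k$ with probability at most $\gamma$. Letting $l\to\infty$, we get $P(\int_0^T\alpha^k_tdt>k)\le\gamma$. Therefore
\[
\beta_t:=\min\Big\{k:\int_0^t\alpha^k_sds\le k\Big\}
\]
is finite, nondecreasing, left-continuous and adapted. Set $\alpha_t:=\alpha_t^{\beta_t}$. Then $\int_0^T\alpha_tdt\le\sum_{k\le\beta_T}k<\infty$, and $|f^j|\le\alpha+\beta|Z^j|^2$ for all $j$.

\medskip\noindent\textbf{Step 2. Construction of $G$.}
Apply (M4) to the rational matrices $z$. It shows that $\{Z^j_t(\omega):j\ge1\}$ is dense in $\R^{n\times d}$ for almost every $(t,\omega)$. Define
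\begin{equation}\label{defG}
G(t,z):=\bigcap_{r>0}\overline{\mathrm{co}}\,\{f^j_t:\ |Z^j_t-z|<r\},
\end{equation}
with $G=\{0\}$ on the null set where density fails or $\alpha=\infty$. These sets are nonempty, compact and convex, and satisfy \eqref{growth}. Their support function is $\lim_{r\downarrow0}\sup\{e\cdot f^j_t:|Z^j_t-z|<r\}$. So $G$ is a set-valued generator. Every pair $(Z,f)$ arising from $\cM_a$ is an a.e.\ limit of pairs $(Z^j,f^j)$. Hence every element of $\cM_a$ is a $G$-solution. In particular $0\in G(t,0)$ a.e.

\medskip\noindent\textbf{Step 3. Every $G$-solution belongs to $\cM$.}
Let $Y$ be a $G$-solution with pair $(Z,f)$, and let $r>0$. Enumerate the finitely supported rational probability vectors as $\lambda^1,\lambda^2,\dots$. Let $D_i$ be the predictable set on which $i$ is the first index such that
\[
|Z^j-Z|<r\ \text{ whenever }\lambda^i_j>0,\qquad\Big|\sum_j\lambda^i_jf^j-f\Big|<r .
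\]
By \eqref{defG}, the sets $D_i$ cover $[0,T]\times\Omega$ up to a null set. For each $i$ and $m$, split the time axis into $1/m$-periodic sets $I^m_{ij}$, each occupying one interval of length $\lambda^i_j/m$ per period. By (M2),
\[
Y^{l,m}:=Y_0+\sum_{i\le l}\sum_j\int1_{D_i}1_{I^m_{ij}}\,dX^j\in\cM .
\]
Compare this with $Y^l:=Y_0+\int1_{D_1\cup\dots\cup D_l}dY$. First, $[Y^{l,m}-Y^l]_T\le r^2T$. Next, $1_{I^m_{ij}}\to\lambda^i_j$ weakly$^*$ in $L^\infty(0,T)$ as $m\to\infty$. So the finite variation part of $Y^{l,m}$ converges uniformly, a.s., to a process within $rT$ of that of $Y^l$. Finally, $Y^l\to Y$ in ucp as $l\to\infty$. Taking $r$ small, then $l$ large, then $m$ large, we see that $Y$ lies in the ucp closure of $\cM$. By (M1), $Y\in\cM$.

\medskip\noindent\textbf{Step 4. If $G'\subset G$ is any set-valued generator, then every $X\in\cM$ is a $G'$-solution.}
By stopping, we may assume that $X=\cE_\cdot[\xi]$ with $\xi$ bounded. Let $g'$ be a measurable selection of $G'$. Fix $R,\kappa>0$. Let $\tau$ be the first time at which $\Lambda_t+2\int_0^t(\alpha_s+\beta_sR^2)ds$ reaches $\kappa$, or $T$ if there is none. Let $K$ be this increasing process stopped at $\tau$.

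For $X'\in\cM$ with decomposition $(Z',f',S')$ as in \eqref{dec}, define its \emph{defect}
\[
\Gamma_t(X'):=S'_{t\wedge\tau}+\int_0^{t\wedge\tau}1_{\{|Z'_s|\le R\}}\big(g'(s,Z'_s)-f'_s\big)ds .
\]
By \eqref{Lam} and \eqref{growth}, $|d\Gamma(X')|\le dK$. On $[0,\tau]$, the process $X'-\Gamma(X')$ is a $G$-solution whose driver lies in $G'(t,Z')$ where $|Z'|\le R$. After $\tau$ it has the increments of $X'$. By Step 3 and (M2), it belongs to $\cM$.

We now approximate $X$ by processes of this kind. Removing a defect changes the terminal value, and we compensate for this backwards in time. Fix $m$, let $t_i=iT/m$, and write $\Delta_i$ for the increment over $[t_i,t_{i+1}]$. Put
\[
\kappa_i:=E[\Delta_iK|\cF_{t_i}],\qquad \chi_i:=1_{\{\kappa_0+\dots+\kappa_i\le\kappa+1\}} .
\]
Starting from $y_m:=\xi$, define for $i=m-1,\dots,0$
\[
W^i:=\cE_\cdot[y_{i+1}],\qquad \Gamma^i:=\Gamma(W^i),\qquad y_i:=W^i_{t_i}+\chi_iE[\Delta_i\Gamma^i|\cF_{t_i}]\in L^p_n(\cF_{t_i}).
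\]
Let $\tilde X^m$ start at $y_0$ and have the increments of $W^i-\Gamma^i$ on $[t_i,t_{i+1}]$. Then $\tilde X^m\in\cM\cap\cS^p_n$, so it is an $\cE$-martingale. Since $W^i_{t_{i+1}}=y_{i+1}$, telescoping gives
\[
\tilde X^m_T=\xi+\sum_i\big(\chi_iE[\Delta_i\Gamma^i|\cF_{t_i}]-\Delta_i\Gamma^i\big).
\]
The sum is bounded by $2\kappa+1$. As $K$ is bounded and continuous, $E\sum_i(\Delta_iK)^2\to0$ as $m\to\infty$. By orthogonality, both
\[
\sum_i(\kappa_i-\Delta_iK)\qquad\text{and}\qquad\sum_i\big(E[\Delta_i\Gamma^i|\cF_{t_i}]-\Delta_i\Gamma^i\big)
\]
tend to zero in $L^2$. The first limit shows that all $\chi_i$ equal $1$ with probability tending to one. The second then shows that $\tilde X^m_T\to\xi$ dominatedly. By (M1) and (M4), $\tilde X^m\to X$ in ucp and $[\tilde X^m-X]_T\to0$ in probability.

Let $(\tilde Z^m,\tilde f^m)$ be the pair of $\tilde X^m$. Along a subsequence, for almost every $\omega$, we have $\tilde Z^m\to Z$ in $L^2(0,T)$ and almost everywhere, and the finite variation parts converge uniformly. On $[0,\tau]$, the $\tilde X^m$ have no singular part, and by \eqref{growth} the functions $\tilde f^m$ are uniformly integrable in $t$. Hence $S=0$ on $[0,\tau]$, and $\tilde f^m\to f$ weakly in $L^1(0,\tau)$. For rational $e$ and almost every $t\le\tau$ with $|Z_t|<R$, it follows that
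\[
e\cdot f_t\le\limsup_m e\cdot\tilde f^m_t\le\limsup_m h_{G'}(t,\tilde Z^m_t,e)\le h_{G'}(t,Z_t,e).
\]
Thus $f_t\in G'(t,Z_t)$ there. Let $\kappa\to\infty$ and then $R\to\infty$ to finish this step.

\medskip\noindent\textbf{Step 5. Conclusion.}
By Steps 3 and 4, $\cM$ is exactly the class of $G$-solutions. Step 4 also gives $f^j\in G'(t,Z^j)$ a.e.\ for all $j$. By \eqref{defG} and upper semicontinuity, $G\subset G'$. Therefore
\begin{equation}\label{minimal}
\text{every set-valued generator $G'\subset G$ equals $G$ a.e.}
\end{equation}
In particular, $\bar g=G$ for every measurable selection $g$ of $G$. By (M1), $\cE_\cdot[\xi]$ is the only solution of the BSDE$(g,T,\xi)$ in $\cS^p_n$, and it depends continuously on $\xi$. For $u<T$, existence follows from (F2), and uniqueness follows by extending solutions as constants. So $g$ is well-posed and $\cE=\cE^g$.

It remains to prove (ii), for which we use the standard argument for minimal upper semicontinuous maps (see \cite{Ph}). Let $e$ be a coordinate vector. Choose a selection $g$ with
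\[
e\cdot g(t,z)=\ell(t,z):=\min_{f\in G(t,z)}e\cdot f .
\]
Since $\bar g=G$, we have $h_G(t,z,e)=\ell(t,z)$ at each continuity point of $\ell(t,\cdot)$. This function is lower semicontinuous, so its continuity points form a residual set. Intersecting over the $n$ coordinates proves (ii).
\end{proof}

To decide when the representation is classical, we consider the following assumptions.
\begin{itemize}
\item \ax{fv} If the difference of two bounded $\cE$-martingales has finite variation, then it is constant.
\item \ax{lip} For each $t$ and $R$ there are finite $L$ and $r\geq1$ such that $E|\cE_t[\xi]-\cE_t[\eta]|\le L\|\xi-\eta\|_{L^r}$ whenever $|\xi|,|\eta|\le R$.
\item \ax{ind} $p<\infty$, and $\cE_t[z(B_s-B_t)]=\cE_0[z(B_s-B_t)]$ for all $z$ and $t\le s$.
\end{itemize}

\begin{theorem}\label{classical}
Let $\cE$ be an elementary $\cF$-expectation on $L_n^p$ satisfying \textup{(F4)}, \ax{tra}, \ax{leb} and \ax{max}. Then $\cE$ is a classical $g$-expectation if and only if \ax{fv} holds. This is the case under each of \ax{lip} and \ax{ind}. Under \ax{ind}, the generator is deterministic and $\cE_0[zB_t]=\int_0^tg(s,z)ds$.
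\end{theorem}
\begin{proof}
The representation is classical exactly when $G$ is a.e.\ single-valued for all $z$. If so, two $\cE$-martingales with the same $Z$ have the same driver, and \ax{fv} holds. If not, measurable selection gives bounded predictable $Z,f,f'$ with $f,f'\in G(t,Z)$ and $b:=f-f'\not\equiv0$. After stopping, we may assume that $X=\int Z\,dB-\int f\,dt$ is bounded. Then $X$ and $X+\int b\,dt$ are bounded $\cE$-martingales, and \ax{fv} fails.

Suppose that \ax{lip} holds, and let $X,b$ be as above. By \ax{tra},
\[
\cE_t\Big[X_{t+h}+\int_t^{t+h}(b_s-b_t)ds\Big]-\cE_t[X_{t+h}]=-hb_t .
\]
Hence $E|b_t|\le L\|h^{-1}\int_t^{t+h}(b_s-b_t)ds\|_{L^r}$, where $L$ and $r$ do not depend on $h$. For almost every $t$, the right side tends to zero as $h\downarrow0$, by Lebesgue differentiation and bounded convergence. So $b=0$ a.e., a contradiction.

Suppose that \ax{ind} holds. For rational $w\in\R^{n\times d}$, the process $\cE_t[wB_T]=wB_t+\cE_0[w(B_T-B_t)]$ is a $G$-solution with $Z=w$ and a deterministic driver $f^w$. Formula \eqref{defG}, applied to the pairs $(w,f^w)$, defines a deterministic set-valued generator contained in $G$ a.e. By \eqref{minimal}, $G$ is deterministic.

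If $G$ were not single-valued, we could therefore choose $Z,f,f'$ above bounded and deterministic. Since $L^\infty(\{b\neq0\})$ is infinite-dimensional, there is a deterministic $\lambda$ with $|\lambda|\le1/2$, $\lambda b\not\equiv0$ and $\int_0^T\lambda b\,dt=0$. The drivers $(f+f')/2$ and $(f+f')/2+\lambda b$, with the same $Z$ and initial value, give distinct solutions in $\cS^p_n$ with the same terminal value. This contradicts well-posedness.

Finally, $zB_u+\int_u^tg(s,z)ds$, $u\le t$, solves the BSDE$(g,t,zB_t)$, which gives the last formula.
\end{proof}

The next consequence involves only conditions at fixed times.

\begin{corollary}\label{lip}
Let $1\le q<\infty$. Suppose that $\cE_t:L^q_n(\cF_T)\to L^q_n(\cF_t)$ satisfy \textup{(F1)}, \textup{(F2)}, \textup{(F4)}, \ax{tra} and
\[
\|\cE_t[\xi]-\cE_t[\eta]\|_{L^q}\le L\|\xi-\eta\|_{L^q}\qquad\text{for all }t,\xi,\eta .
\]
Then there is a generator $g$, continuous in $z$ and with $g(t,0)=0$, such that $\cE_\cdot[\xi]$ solves the BSDE$(g,T,\xi)$ for every $\xi\in L^q_n(\cF_T)$. If $\xi\in L^p_n(\cF_T)$ with $p>q$, it is the only solution in $\cS^p_n$.
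\end{corollary}
\begin{proof}
Apply the hypothesis to $1_A\xi$ and $1_A\eta$, with $A\in\cF_t$. By (F4),
\[
|\cE_t[\xi]-\cE_t[\eta]|^q\le L^qE[|\xi-\eta|^q|\cF_t].
\]
By Doob's inequalities, the restriction of $\cE$ to $L^p_n$ satisfies \ax{leb}, \ax{max} and \ax{lip} for each $p>q$. Apply Theorem \ref{classical}. The class $\cM$, and hence $g$, does not depend on $p$. For $\xi\in L^q_n(\cF_T)$, Doob's weak inequality shows that the $\cE$-martingales of its truncations converge in ucp to a version of $\cE_\cdot[\xi]$. This version belongs to $\cM$, so it is a solution.
\end{proof}

\begin{example}\label{nomax}
Assumption \ax{max} cannot be omitted, even for linear monotone operators. Let $t_k$ increase strictly to $T$. Choose $A_k\in\sigma(B_{t_{k+1}}-B_{t_k})$ with $P(A_k)=2^{-k-1}$, $k\ge1$, and let $A=\bigcup_kA_k$. Then $P(A)\le1/2$, and $P(A|\cF_t)\ge2^{-k-1}$ for $t\le t_k$. Set
\[
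\cE_t[\xi]:=\frac{E[1_A\xi|\cF_t]}{P(A|\cF_t)}\quad(t<T),\qquad \cE_T[\xi]:=\xi .
\]
Each $\cE_t$ is bounded on $L^p$, and (F1), (F2), (F4), \ax{tra} and \ax{leb} hold. But $\cE_t[1_A]=1$ for every $t<T$, so $\cE_\cdot[1_A]$ has no continuous version.
\end{example}

\begin{remark}
(i) Assumption \ax{leb} follows from the convergence assumptions (A$_{L^p}$) or (A$_{L^\infty}$) of \cite{Z24}. The hypotheses of \cite[Theorem 4.3(i)]{Z24} imply \ax{max}, since they give a Lipschitz $g$-expectation. So that theorem concerns a special case of the class characterized here. Even with independent increments, Theorem \ref{classical} derives the absolute continuity in \eqref{zheng} and needs no Lipschitz condition. We do not treat the domains in \cite[Theorem 4.3(ii),(iii)]{Z24} that are defined in terms of $g$ itself.

(ii) The domination \eqref{dom} implies the Lipschitz bound of Corollary \ref{lip} with $q=2$. Example \ref{counter} is monotone but not strictly monotone, so it is consistent with \cite{CH}.

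(iii) Delbaen et al.\ \cite{DH} showed that scalar BSDEs with convex superquadratic generators are ill-posed. By \eqref{growth}, quadratic growth is necessary for well-posedness of arbitrary systems of the form considered here. For $p=\infty$, the entropic expectation shows that the exponent $2$ cannot be lowered.
\end{remark}

\appendix
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix: The semimartingale property of $\cE$-martingales}
Throughout, $\cE$ is an elementary $\cF$-expectation on $L_n^p$ satisfying (F4), \ax{tra}, \ax{leb} and \ax{max}. Stopping times take values in $[0,T]$. A stopping time $\sigma$ is \emph{simple} if it takes finitely many values, and then $\cE_\sigma[\xi]:=\sum_t1_{\{\sigma=t\}}\cE_t[\xi]$. The first two lemmas are stated for simple stopping times, and Lemma \ref{cont} removes this restriction.

\begin{lemma}\label{rules}
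\textup{(i)} If $A\in\cF_\sigma$ and $\zeta\in L^p_n(\cF_\sigma)$, then $\cE_\sigma[1_A\xi+\zeta]=1_A\cE_\sigma[\xi]+\zeta$.

\textup{(ii)} Let $X^i$ be $\cE$-martingales, $\rho_0\le\dots\le\rho_I$, $A_i\in\cF_{\rho_i}$ and $y\in\R^n$. Then
\[
W:=y+\sum_{i<I}1_{A_i}\big(X^i_{\cdot\wedge\rho_{i+1}}-X^i_{\cdot\wedge\rho_i}\big)
\]
is an $\cE$-martingale. In particular, $\cE_\sigma[X_\tau]=X_{\sigma\wedge\tau}$ for every $\cE$-martingale $X$.
\end{lemma}
\begin{proof}
For (i), use (F4) and \ax{tra} on each event $\{\sigma=t\}$. For (ii), suppose that no $\rho_i$ takes a value in $(s,t)$. Then
\[
W_t-W_s=\sum_i1_{A_i\cap\{\rho_i\le s<\rho_{i+1}\}}(X^i_t-X^i_s),
\]
and these events are disjoint and belong to $\cF_s$. By (F4) and \ax{tra}, $\cE_s[W_t]=W_s$. Now iterate with (F1).
\end{proof}

The following lemma takes the place of monotonicity.

\begin{lemma}\label{chain}
Let $0\le\eta\in L^p$ and $\eps,\gamma>0$. There is $\delta\in(0,\eps\wedge1)$ with the following properties.

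\textup{(i)} For any finite family of stopping times $\sigma_i$ and variables $|\zeta_i|\le\eta$, the events
\[
F_i:=\big\{|\cE_{\sigma_i}[\zeta_i]|\ge\eps,\ \ P(|\zeta_i|>\delta\,|\,\cF_{\sigma_i})\le\delta\big\}
\]
satisfy $P(\bigcup_iF_i)\le\gamma$.

\textup{(ii)} For $1\le j\le J$ and $1\le k\le N+1$, let the stopping times $\sigma_{jk}$ be nondecreasing in $k$, let the events $A_{jk}\in\cF_{\sigma_{jk}}$ be nonincreasing in $k$, and let $|\zeta_{jk}|\le\eta$. Suppose that on $A_{jk}$, for $k\le N$,
\[
|\cE_{\sigma_{jk}}[\zeta_{jk}]|\ge\eps,\qquad P\big(A_{j,k+1}\cap\{|\zeta_{jk}|>\delta\}\,\big|\,\cF_{\sigma_{jk}}\big)\le\delta/2 .
\]
Then $P(\bigcup_jA_{j,N+1})\le\gamma+J(1-\delta/2)^N$.
\end{lemma}
\begin{proof}
By \ax{max}, we can choose $\delta$ so that $|\zeta|\le\eta$ and $P(|\zeta|>\delta)\le\delta$ imply $P(\cE^*[\zeta]\ge\eps)\le\gamma$.

(i) Among the indices for which $F_i$ occurs, select the one with the smallest $\sigma_i$, breaking ties by the index. The event $F_i'$ that $i$ is selected belongs to $\cF_{\sigma_i}$. So $\zeta:=\sum_i1_{F_i'}\zeta_i$ satisfies $P(|\zeta|>\delta)\le\delta$. By Lemma \ref{rules}(i), $\cE_{\sigma_i}[\zeta]=\cE_{\sigma_i}[\zeta_i]$ on $F_i'$. Thus $\cE^*[\zeta]\ge\eps$ on $\bigcup_iF_i$.

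(ii) Define $F_{jk}$ as in (i). On $A_{jk}\setminus F_{jk}$ we have $P(|\zeta_{jk}|>\delta|\cF_{\sigma_{jk}})>\delta$, and hence $P(A_{j,k+1}|\cF_{\sigma_{jk}})\le1-\delta/2$. By induction,
\[
P\Big(A_{j,N+1}\setminus\bigcup_{k\le N}F_{jk}\Big)\le(1-\delta/2)^N.
\]
Sum over $j$ and apply (i) to the whole family.
\end{proof}

\begin{lemma}\label{cont}
Every $\cE$-martingale has a continuous version. For these versions, Lemmas \ref{rules} and \ref{chain} hold for all stopping times.
\end{lemma}
\begin{proof}
Let $Y=\cE_\cdot[\xi]$ and $\eps,\gamma>0$. Choose $R$ with $P(\cE^*[\xi]>R)\le\gamma$, and take $\delta$ from Lemma \ref{chain} with $\eta=\cE^*[\xi]+R$. Cover the closed ball of radius $R$ by $J$ open balls of radius $\delta$, with centres $|c_j|\le R$.

On a finite grid containing $0$ and $T$, let $\sigma_{j1}\le\tau_{j1}\le\sigma_{j2}\le\cdots$ be the successive times at which, alternately, $|Y-c_j|\ge\eps$ and $|Y-c_j|\le\delta$. Times which do not exist are set equal to $T$. Let $A_{jk}$ be the event that $\sigma_{jk}$ exists, and let $\zeta_{jk}:=Y_{\tau_{jk}}-c_j$. On $A_{jk}$,
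\[
|\cE_{\sigma_{jk}}[\zeta_{jk}]|=|Y_{\sigma_{jk}}-c_j|\ge\eps,
\]
while $|\zeta_{jk}|\le\delta$ on $A_{j,k+1}$. So Lemma \ref{chain}(ii) applies, with a bound independent of the grid. Let the grid increase to the set of dyadic points of $[0,T]$, and then let $N\to\infty$. With probability at least $1-2\gamma$, the path on dyadic points stays in the ball of radius $R$ and makes finitely many such passages for each $j$. On this event it cannot have, along a monotone sequence of times, two cluster points more than $2\eps$ apart. As $\eps$ and $\gamma$ are arbitrary, one-sided limits along dyadic points exist a.s.

For $t<T$, let dyadic $s\downarrow t$ in $Y_t=\cE_t[Y_s]$. By \ax{leb} and (F2), $Y_t=\cE_t[Y_{t+}]=Y_{t+}$. Thus $Y$ has a c\`adl\`ag version. Approximating stopping times from above by dyadic ones extends Lemma \ref{rules}, using right-continuity for (i) and also \ax{leb} for (ii). The proof of Lemma \ref{chain} then applies to all stopping times.

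Finally, let $\tau>0$ be a stopping time. In the Brownian filtration it is announced by stopping times $\tau_m<\tau$, and $\zeta_m:=E[Y_\tau|\cF_{\tau_m}]\to Y_\tau$. The convergence is dominated, by Doob's inequality. By \ax{max},
\[
Y_{\tau_m}-\zeta_m=\cE_{\tau_m}[Y_\tau-\zeta_m]\to0\quad\text{in probability}.
\]
Hence $Y_{\tau-}=Y_\tau$, and $Y$ has no jumps.
\end{proof}

Recall the class $\cM$ from the proof of Theorem \ref{main}.

\begin{lemma}\label{ucp}
Property \textup{(M1)} holds.
\end{lemma}
\begin{proof}
By Lemma \ref{rules} and \ax{max}, $\cE$-martingales belong to $\cM\cap\cS^p_n$. The converse follows by stopping and \ax{leb}.

Suppose that $X^m\in\cM$, $X^m\to X$ in ucp, and $|X^\tau|\le R$. Stop $X^m$ at $\tau$, or earlier if its norm reaches $R+1$. For large $m$, we obtain $\cE$-martingales bounded by $R+1$ which converge in ucp to $X^\tau$. By \ax{leb}, $X^\tau$ is an $\cE$-martingale. So $\cM$ is closed.

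Now let $\xi_m\to\xi$ dominatedly, $X^m=\cE_\cdot[\xi_m]$ and $X=\cE_\cdot[\xi]$. Suppose, along a subsequence, that $P((X^m-X)^*\ge\eps)\ge\eps$. By \ax{leb}, we may assume that $X^m_t\to X_t$ a.s.\ for every dyadic $t$. For such $t$, choose an $\cF_t$-measurable index $\mu$ with $|X^\mu_t|\ge\sup_m|X^m_t|-1$. By (F4), $X^\mu_t=\cE_t[\xi_\mu]\in L^p$. Thus $X^m_t\to X_t$ in $L^p$ when $p<\infty$.

When $p=\infty$, we claim that the $X^m$ are uniformly bounded. Otherwise, along a subsequence, there are $t_m>0$ such that $A_m:=\{|X^m_{t_m}|>m\}$ has positive probability. Let $s_m=\min_{l\le m}t_l$. As $\cF_{s_m}$ is atomless, we can choose $D_m\in\cF_{s_m}$ with
\[
D_m\subset\{P(A_m|\cF_{s_m})>0\},\qquad 0<P(D_{m+1})\le P(D_m)/3 .
\]
The events $D_m':=D_m\setminus\bigcup_{l>m}D_l\in\cF_{s_m}$ are disjoint, and $P(D_m'\cap A_m)>0$. By (F4), the bounded variable $\xi'=\sum_m1_{D_m'}\xi_m$ has unbounded $\cE^*[\xi']$, contrary to \ax{max}.

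Let $\sigma_m:=\inf\{t:|X^m_t-X_t|\ge\eps\}\wedge T$. Let $\sigma'_m$ be the first point, not before $\sigma_m$, of the dyadic grid of order $k_m$. Put $\zeta_m:=X^m_{\sigma_m'}-X_{\sigma_m}$. Its norm is at most the maximum of $|X^m-X|$ on the grid plus the largest oscillation of $X$ on a grid interval. If $k_m\to\infty$ slowly enough, then $\zeta_m\to0$ in $L^p$ for $p<\infty$, and boundedly in probability for $p=\infty$. So a subsequence tends to zero dominatedly. But $\cE_{\sigma_m}[\zeta_m]=X^m_{\sigma_m}-X_{\sigma_m}$ has norm at least $\eps$ with probability at least $\eps$. This contradicts \ax{max}.
\end{proof}

A \emph{partition} is a sequence of stopping times $0=\rho_0\le\rho_1\le\cdots$ which a.s.\ equals $T$ eventually. It is \emph{$\theta$-fine for $X$} if the oscillation of $X$ on each $[\rho_i,\rho_{i+1}]$ is at most $\theta$. By stopping and ucp closedness, the pasting in Lemma \ref{rules}(ii) is valid within $\cM$ along any partition.

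\begin{lemma}\label{disc}
For every $\gamma\in(0,1)$ there are $C,\theta>0$ with the following property. Let $X\in\cM$, let $(\rho_i)$ be $\theta$-fine for $X$, and let $H_i$ be $\cF_{\rho_i}$-measurable vectors with $|H_i|\le1$. Put $\Delta_i=X_{\rho_{i+1}}-X_{\rho_i}$ and $Q=\sum_i|\Delta_i|^2$. Then
\begin{equation}\label{discest}
P\Big(\sum_iH_i\cdot\Delta_i>C(1+Q)\Big)\le\gamma .
\end{equation}
\end{lemma}
\begin{proof}
Take $\delta$ from Lemma \ref{chain} with $\eta=3$ and $\eps=1$. Set $\theta=\delta/8$ and $C_0=16/\delta^3$. Divide the unit sphere of $\R^n$ into Borel sets $\Sigma_1,\dots,\Sigma_J$ of diameter at most $\theta$, and pick $e_j\in\Sigma_j$. Let
\[
a_i:=E[\Delta_i|\cF_{\rho_i}],\qquad v_i:=E[|\Delta_i|^2|\cF_{\rho_i}].
\]
Say that $i$ has \emph{type} $j$ if $|a_i|>C_0v_i$ and $a_i/|a_i|\in\Sigma_j$. This event belongs to $\cF_{\rho_i}$. Fix $I$, and define
\[
W^j:=\sum_{i<I,\ i\text{ of type }j}\big(X_{\cdot\wedge\rho_{i+1}}-X_{\cdot\wedge\rho_i}\big),\qquad u^j_i:=\sum_{l<i,\ l\text{ of type }j}|a_l| .
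\]
Then $W^j$ is a bounded $\cE$-martingale. Let $i_{jk}$ be the first $i\le I$ with $u^j_i\ge k-1$, or $I$ if there is none. Put $\sigma_{jk}:=\rho_{i_{jk}}$ and $A_{jk}:=\{u^j_{i_{jk}}\ge k-1\}$. Let $\tau_{jk}$ be the first time after $\sigma_{jk}$ at which $|W^j-W^j_{\sigma_{jk}}|=2$, or $\sigma_{j,k+1}$ if that is earlier. Set
\[
\zeta_{jk}:=W^j_{\tau_{jk}}-W^j_{\sigma_{jk}}-e_j .
\]
Then $|\zeta_{jk}|\le3$ and $\cE_{\sigma_{jk}}[\zeta_{jk}]=-e_j$.

Consider the indices $l$ of type $j$ with $i_{jk}\le l<i_{j,k+1}$. Since $|a_l|\le\theta$, their sum $\sum|a_l|$ is at most $1+\theta$, and on $A_{j,k+1}$ it is at least $1-\theta$. Thus $|\sum a_l-e_j|\le3\theta<\delta/2$ on $A_{j,k+1}$. Also $\sum v_l\le2/C_0$. By Doob's inequality, the conditional probability given $\cF_{\sigma_{jk}}$ that some partial sum of the $\Delta_l-a_l$ has norm greater than $\delta/2$ is at most $8/(C_0\delta^2)=\delta/2$. If this does not happen, then
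\[
|W^j-W^j_{\sigma_{jk}}|\le1+2\theta+\delta/2<2\qquad\text{on }[\sigma_{jk},\sigma_{j,k+1}].
\]
In that case $\tau_{jk}=\sigma_{j,k+1}$, and $|\zeta_{jk}|\le\delta$ on $A_{j,k+1}$. So Lemma \ref{chain}(ii) applies. Choose $N$ with $J(1-\delta/2)^N\le\gamma$. With probability at least $1-2\gamma$, we have $u^j_I<N$ for all $j$. Letting $I\to\infty$, we obtain
\begin{equation}\label{drift}
P\Big(\sum_i|a_i|>JN+C_0\sum_iv_i\Big)\le2\gamma .
\end{equation}

We have $e^{x-x^2}\le1+x$ for $|x|\le1/2$, and $e^{-x}\le1-x/2$ for $0\le x\le1$. Hence the exponentials of the partial sums of
\[
H_i\cdot(\Delta_i-a_i)-|\Delta_i|^2\qquad\text{and of}\qquad v_i/2-|\Delta_i|^2
\]
are supermartingales. Each of these two sums therefore exceeds $\log(1/\gamma)$ with probability at most $\gamma$. With \eqref{drift}, this gives \eqref{discest} with $4\gamma$ in place of $\gamma$, which suffices.
\end{proof}

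\begin{lemma}\label{semi}
Properties \textup{(M2)} and \textup{(M3)} hold. Moreover, $C_\gamma$ can be chosen so that, for all $X\in\cM$ and all predictable $H$ with $|H|\le1$,
\begin{equation}\label{int}
P\Big(\Big|\int_0^TH\cdot dX\Big|>C_\gamma(1+[X]_T)\Big)\le\gamma .
\end{equation}
\end{lemma}
\begin{proof}
Fix $X\in\cM$ and $\gamma$, take $C,\theta$ from Lemma \ref{disc}, and set $r=1/(4C)$. Let $\sigma_0=0$, and let $\sigma_{l+1}$ be the first time after $\sigma_l$ at which $|X-X_{\sigma_l}|=r$, or $T$ if there is none. The number $N_r$ of nonempty intervals $(\sigma_l,\sigma_{l+1}]$ is a.s.\ finite.

Let $H$ be an elementary predictable process with $|H|\le1$. Take a $\theta$-fine partition containing its jump times and all the $\sigma_l$. For $\sigma_l\le\rho_i<\sigma_{l+1}$, put $H'_i:=(X_{\sigma_l}-X_{\rho_i})/r$, and put $H_i':=0$ if $\rho_i=T$. Expanding $|X_{\sigma_{l+1}}-X_{\sigma_l}|^2$ and summing over $l$ gives
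\[
Q\le r^2N_r+2r\sum_iH_i'\cdot\Delta_i .
\]
By \eqref{discest}, $Q\le2r^2N_r+1$ with probability at least $1-\gamma$. Applying \eqref{discest} to $\pm H$, we get
\[
P\Big(\Big|\int_0^TH\cdot dX\Big|>2C(1+r^2N_r)\Big)\le3\gamma .
\]
As $N_r$ does not depend on $H$, these elementary integrals form a set which is bounded in probability. By the Bichteler--Dellacherie theorem, this property characterizes semimartingales among c\`adl\`ag adapted processes (see \cite{BSV}). So $X$ is a semimartingale.

Let the mesh tend to zero in \eqref{discest}. Then $Q\to[X]_T$ in probability, which gives \eqref{int} for elementary $H$. The general case follows by approximation. Write $X=X_0+M+A$, with $M$ a local martingale and $A$ of finite variation, and take $H=dA/dV(X)$. Then $V_T(X)=\int_0^TH\cdot dX-\int_0^TH\cdot dM$. The exponential supermartingale inequality gives $-\int_0^TH\cdot dM\le[X]_T/2+\log(1/\gamma)$ with probability at least $1-\gamma$. This proves (M3), after enlarging the constants.

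For $X,X'\in\cM$, consider the predictable sets $D$ such that $\int1_DdX+\int1_{D^c}dX'\in\cM$. They include the elementary sets, by Lemma \ref{rules}(ii). They form a monotone class, by dominated convergence for stochastic integrals and ucp closedness. Thus they include all predictable sets. Induction on $l$ and \ax{tra} give (M2).
\end{proof}

\begin{lemma}\label{qv}
Property \textup{(M4)} holds.
\end{lemma}
\begin{proof}
Write $o_P(1)$ for a sequence tending to zero in probability. Let $X^m\in\cM$, let $X$ be any continuous semimartingale, and put $Q_m:=[X^m-X]_T$. Suppose that there are predictable $U^m$ with $(U^m)^*=o_P(1)$ and
\begin{equation}\label{ito}
Q_m\le o_P(1)-2\int_0^TU^m\cdot d(X^m-X).
\end{equation}
We claim that $Q_m=o_P(1)$. Choose $\eps_m\downarrow0$ with $P((U^m)^*>\eps_m)\to0$, and apply \eqref{int} to $U^m1_{\{|U^m|\le\eps_m\}}/\eps_m$. This gives $\int_0^TU^m\cdot dX^m=o_P(1)(1+[X^m]_T)$. Also $\int_0^TU^m\cdot dX=o_P(1)$ and $[X^m]_T\le2Q_m+2[X]_T$. Hence $Q_m\le o_P(1)(1+Q_m)$, which proves the claim.

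If $X^m\to X$ in ucp, then It\^o's formula gives \eqref{ito} with $U^m=X^m-X$. This proves the first assertion of (M4).

For the second, let $X=zB$ and take a partition which is $1/m$-fine for $X$. Put $\zeta_i:=X_{\rho_{i+1}}-X_{\rho_i}$. Let $X^m\in\cM$ start at zero and have the increments of $\cE_\cdot[\zeta_i]$ on $[\rho_i,\rho_{i+1}]$. Define
\[
U^m_t:=\cE_t[\zeta_i]-(X_t-X_{\rho_i}),\qquad \rho_i<t\le\rho_{i+1}.
\]
On each interval, $U^m$ has the increments of $X^m-X$ and vanishes at the right endpoint. Summing It\^o's formula for $|U^m|^2$ over the intervals gives \eqref{ito}.

It remains to check that $(U^m)^*=o_P(1)$. Given $\eps$ and $\gamma$, take $\delta$ from Lemma \ref{chain} with $\eta=1$, and let $m>1/\delta$. Then $|\zeta_i|\le\delta$. Let $\sigma_i$ be the first time in $[\rho_i,\rho_{i+1}]$ at which $|\cE_\cdot[\zeta_i]|\ge\eps$, or $\rho_{i+1}$ if there is none. Apply Lemma \ref{chain}(i) to the first $I$ indices and let $I\to\infty$. We obtain $P((U^m)^*>\eps+1/m)\le\gamma$, as required.
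\end{proof}

\end{document}
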